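# A sum rule for the adiabatic theorem, and adiabatic passage through quantum phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an exact formula for the error in the ground-state adiabatic theorem, integrated over the run time. It requires no spectral gap. Its logarithmic form is extensive, so it remains useful in the thermodynamic limit. We deduce the Kibble–Zurek bound on the ground-state probability, with the predicted exponent, from equilibrium scaling bounds. We also prove unconditional adiabatic theorems, uniform in the volume, across phase transitions of interacting models. These include the quantum Ising critical point in every dimension.

## 1. The problem and previous results

How slowly must a system be driven if it has no spectral gap?

**Fixed systems.** Schmid [S, arXiv:1804.11213] proves gapless adiabatic theorems extending those of Bornemann (1998), Avron–Elgart (1999), Teufel (2001) and Avron–Fraas–Graf–Grech (2012). With a gap $g$, sufficient run times of order $g^{-3}$, and $g^{-2}$ up to logarithms, are due to Jansen–Ruskai–Seiler (2007) and Elgart–Hagedorn (2012). Boixo–Knill–Somma (2009) obtain $(\text{path length})^2/g$ with a randomized protocol. All these results are upper bounds, and at fixed run time they become empty as the system grows.

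**Extended systems.** The volume-independent theorems of Bachmann–De Roeck–Fraas (2018), Monaco–Teufel (2019) and Henheik–Teufel (2022) need a gap, at least in the bulk. The results I know beyond that setting concern weak perturbations (Greenblatt–Lange–Marcelli–Porta 2024), independent particles (De Roeck–Elgart–Fraas 2024), or solvable models.

**Critical points.** The Kibble–Zurek argument predicts that crossing a quantum critical point in time $T$ costs $T^{-d\nu/(1+z\nu)}$ per site (Zurek–Dorner–Zoller 2005, Polkovnikov 2005). Here $\nu$ and $z$ are the correlation-length and dynamical exponents. Exact solutions confirm this for free models (Dziarmaga 2005). I know of no general proof, and of no volume-independent adiabatic theorem across a phase transition in an unsolvable model.

References and novelty statements are from memory.

## 2. Results

### 2.1 The sum rule

Let $H(s)$, $0\le s\le1$, be self-adjoint with ground energy $E(s)$. Put $K(s)=H(s)-E(s)\ge0$. We assume:

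* **(A1)** Either $K$ is bounded and piecewise norm continuous, or $K(s)$ has a fixed domain $D$ and $s\mapsto K(s)x$ is $C^1$ for every $x\in D$.
* **(A2)** $\phi(s)$ is a continuous, piecewise $C^1$ family of unit vectors with $K\phi=0$, and $\dot\phi\perp\ker K$ almost everywhere.

The last condition is Kato's parallel transport. For a simple ground state it only fixes the phase. Let
$$i\dot\psi_T=TK(s)\psi_T,\qquad \psi_T(0)=\phi(0),\qquad p(T)=|\langle\phi(1),\psi_T(1)\rangle|^2 .$$
Define the *action* of the path by
$$\mathcal A=\int_0^1\|K(s)^{-1/2}\dot\phi(s)\|^2\,ds\in[0,\infty].$$

**Theorem 1.** *Assume (A1) and (A2).*

*(a) Whether or not $\mathcal A$ is finite,*
$$\boxed{\ \int_{\mathbb R}\|\psi_T(1)-\phi(1)\|^2\,dT=2\pi\mathcal A .\ }$$

*(b) One has*
$$\boxed{\ \int_{\mathbb R}\log\frac1{p(T)}\,dT\le2\pi\mathcal A ,\ }$$
*with equality if $\mathcal A<\infty$ and $\int_0^1\|\dot\phi\|\,ds<1$.*

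*(c) Let $\mathcal B(R)=\int_0^1\langle\dot\phi,(1+RK)^{-1}\dot\phi\rangle\,ds$. Then $\mathcal B(R)\to0$ as $R\to\infty$, and*
$$\frac1R\int_{-R}^R\|\psi_T(1)-\phi(1)\|^2\,dT\le12\pi\,\mathcal B(R).$$

Thus the run times with $p(T)\le1-\varepsilon$ have total measure at most $2\pi\mathcal A/\varepsilon$. No gap and no norm of $\dot H$ or $\ddot H$ appears. By rescaling, (a) and (b) hold on any compact parameter interval.

Both sides of (b) add over independent subsystems. For any system of $N$ sites with $\mathcal A=O(N)$, it gives an adiabatic theorem uniform in $N$. We state such results using
$$\mathcal L(R)=\frac1R\int_0^R\log\frac1{p(T)}\,dT .$$
If $\mathcal L(R)\le\varepsilon^2N$, then $p(T)\ge e^{-\varepsilon N}$ for all but a fraction $\varepsilon$ of the run times in $[0,R]$.

### 2.2 The Kibble–Zurek bound

From now on Hilbert spaces are finite dimensional. A real symmetric matrix is *stoquastic* if its off-diagonal entries are nonpositive. We choose its ground state nonnegative.

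Let $H(\lambda)=H_0+\lambda V$, $|\lambda|\le1$, have simple ground states. Perturbation theory gives
$$|E''|=2\sum_{n\ge1}\frac{|V_{n0}|^2}{E_n-E_0},\qquad 
\gamma:=\|K^{-1/2}\partial_\lambda\phi\|^2=\sum_{n\ge1}\frac{|V_{n0}|^2}{(E_n-E_0)^3}\le\frac{|E''|}{2g^2},\tag{1}$$
where $g$ is the gap in the symmetry sector of the ground state. Assume the equilibrium bounds
$$|E''(\lambda)|\le C_0N|\lambda|^{-\alpha},\qquad \gamma(\lambda)\le C_0N|\lambda|^{-\alpha-2\zeta}.\tag{2}$$
Up to the constant, the second follows from the first if $g\ge c|\lambda|^\zeta$. No bound is assumed at the critical point $\lambda=0$.

**Theorem 2.** *Assume (2) with $0\le\alpha<1$ and $1<\alpha+2\zeta<2$. Let $s$ run over $[-1,1]$.*

*(a) For the ramp $\lambda=\operatorname{sgn}(s)|s|^r$ with $r>1/(2-\alpha-2\zeta)$, one has $\int_{\mathbb R}\log(1/p)\,dT\le CN$.*

*(b) If $H_0$ is stoquastic and $V$ is diagonal, the linear ramp $\lambda=s$ satisfies*
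$$\mathcal L(R)\le CN R^{-\kappa}\quad(R\ge1),\qquad \kappa=\frac{2-\alpha-\zeta}{1+\zeta}.$$
*This exponent is optimal under these hypotheses.*

*The constants depend only on $C_0,\alpha,\zeta,r$.*

With $\zeta=z\nu$ and hyperscaling, $2-\alpha=(d+z)\nu$, we obtain exactly the Kibble–Zurek exponent
$$\kappa=\frac{d\nu}{1+z\nu}.$$
The condition on $\alpha+2\zeta$ then reads $d>z$ and $\kappa<1$. The accepted exponents of the two-dimensional quantum Ising model satisfy it, with $\kappa\approx0.77$. If $\alpha+2\zeta<1$, Theorem 1(b) applies directly to the linear ramp and gives $\mathcal L(R)\le CN/R$.

### 2.3 Unconditional theorems across phase transitions

Let $\Lambda$ be a set of $N$ sites with Pauli matrices $X_x,Z_x$. Consider
$$H(h)=-\sum_{\{x,y\}}J_{xy}Z_xZ_y-\sum_xX_x-hM,\qquad M=\sum_xZ_x,\tag{3}$$
with $J_{xy}\ge0$ and $\sum_yJ_{xy}\le J$. Let $m_\Lambda(h)=-E'(h)/N$ be the ground-state magnetization.

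**Theorem 3.** *For the sweep $h=s\in[-1,1]$ and all $R\ge1$,*
$$\mathcal L(R)\le C(J)\,N\,m_\Lambda(R^{-1/2}).$$
*In particular, for the nearest-neighbour model on $\mathbb Z^d$, $d\ge1$, at any coupling up to and including the critical one,*
$$\lim_{R\to\infty}\ \sup_{\Lambda\subset\mathbb Z^d\text{ finite}}\frac{\mathcal L(R)}{|\Lambda|}=0 .$$

At critical coupling the sweep passes through the quantum critical point.

The last theorem is a many-body counterpart of the Avron–Elgart principle that regularity of the ground state can replace a gap. Let $\Lambda\subset\mathbb Z^d$ have $N$ sites, and let $W_s=\sum_{x\in\Lambda}W_{s,x}$ be a real function on $\{\pm1\}^\Lambda$. Suppose each $W_{s,x}$ depends only on spins within distance $r_0$ of $x$, is $C^2$ in $s\in[0,1]$, and satisfies $|W_{s,x}|,|\dot W_{s,x}|,|\ddot W_{s,x}|\le B$. Let $\pi_s\propto e^{-W_s}$ be the Gibbs measure.

**Theorem 4.** *Let $H(s)$ be a continuous stoquastic path with ground state $\sqrt{\pi_s}$, whose single-spin-flip matrix elements are all at most $-1$. Then*
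$$\mathcal L(R)\le C(d,r_0,B)\,N\,(\log R)^{-1/(2d)}\qquad(R\ge2).$$

Every such $W_s$ has a local Hamiltonian of this kind:
$$H(s)=\sum_x\big(e^{-[W_s(\sigma^x)-W_s(\sigma)]/2}-X_x\big),$$
where $\sigma^x$ is $\sigma$ flipped at $x$. There is no spectral, mixing or translation-invariance hypothesis. The path may cross any number of phase transitions. For example, it may lead from a product state to a state with long-range order.

### 2.4 Scope and credit

The results concern ground states of self-adjoint operators. The many-body results control the ground-state probability, and I make no claim about local observables at fixed $T$. The bounds (2) are expected, but not proved, for the zero-field Ising ramp in $d=2$. Theorems 1, 3 and 4 rely on no unproved input.

Integration over $T$ is unavoidable in Theorem 1, because of resonances of the type noted by Marzlin–Sanders (2004). Given $T_0$, put $q=\frac\pi2e^{-iT_0s}$ and solve
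$$\dot Y=Y\begin{pmatrix}0&-\bar q\\ q&0\end{pmatrix},\qquad Y(0)=1.$$
The path $K=Y\operatorname{diag}(0,1)Y^*$ has gap $1$ and $\mathcal A=\pi^2/4$. But $Y^*\psi_{T_0}=(\cos\frac{\pi s}2,\,-e^{-iT_0s}\sin\frac{\pi s}2)$, so $p(T_0)=0$.

Our method treats the unitary evolution as the boundary value of a holomorphic family of dissipative evolutions, of the kind studied in [S]. It is modelled on the trace formulas of scattering theory (Zakharov–Faddeev, Deift–Killip). For two levels, Theorem 1(b) reduces to the known Zakharov–Shabat trace inequality. Denisov (2008) proved related logarithmic bounds for evolutions with a fixed diagonal leading term. The analogy between real and imaginary time ramps was studied nonrigorously by De Grandi–Polkovnikov–Sandvik (2011), and power-law ramps by Barankov–Polkovnikov (2008).

## 3. Proof of Theorem 1

**Step 1: complex time.** For $\operatorname{Re}\tau\ge0$, the operators $-\tau K(s)$ generate contraction semigroups. By Kato's theorem [S, §2.2], the equation $\dot u=-\tau Ku$ has a contractive propagator $U_\tau(t,s)$ giving classical solutions on $D$. In the bounded case, use the Dyson series and let $D$ be the whole space. For $x\in D$,
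$$U_{\tau'}(t,s)x-U_\tau(t,s)x=(\tau-\tau')\int_s^tU_{\tau'}(t,r)K(r)U_\tau(r,s)x\,dr .$$
This gives strong continuity in $\tau$. Dominated convergence then gives complex differentiability on $D$. Hence
$$a(\tau)=\langle\phi(1),U_\tau(1,0)\phi(0)\rangle$$
is holomorphic for $\operatorname{Re}\tau>0$, continuous for $\operatorname{Re}\tau\ge0$, and bounded by $1$. On the boundary,
$$|a(iT)|^2=p(T),\qquad 2\operatorname{Re}(1-a(iT))=\|\psi_T(1)-\phi(1)\|^2 .$$

Put $u(s)=U_\tau(s,0)\phi(0)$ and $w=\phi-u$. Since $K\phi=0$ and $\langle\dot\phi,\phi\rangle=0$,
$$1-a(\tau)=-\int_0^1\langle\dot\phi,u\rangle\,ds=\int_0^1\langle\dot\phi,w\rangle\,ds .\tag{4}$$

**Step 2: an energy identity.** Let $\tau>0$. Then $\dot w=\dot\phi-\tau Kw$ and $w(0)=0$, so
$$Q(s):=\operatorname{Re}\int_0^s\langle\dot\phi,w\rangle=\tfrac12\|w(s)\|^2+\tau\int_0^s\langle w,Kw\rangle .\tag{5}$$
By (4), $Q(1)=\operatorname{Re}(1-a(\tau))$. If $\mathcal A<\infty$, Cauchy–Schwarz gives
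$$|1-a|^2\le\mathcal A\int_0^1\langle w,Kw\rangle\le\frac{\mathcal A}{\tau}|1-a|.$$
Therefore
$$|1-a(\tau)|\le\mathcal A/\tau .\tag{6}$$

In all cases, with $Q^*=\sup_sQ(s)$,
$$(Q^*)^2\le\mathcal B(\tau)\int_0^1\langle w,(1+\tau K)w\rangle\le3\mathcal B(\tau)Q^*.$$
Thus $Q^*\le3\mathcal B(\tau)$. Since $\dot\phi\perp\ker K$, the spectral theorem and dominated convergence give $\mathcal B(\tau)\to0$. In particular, $\sup_s\|w(s)\|\to0$ as $\tau\to\infty$.

**Step 3: the exact asymptotics.** We claim that
$$\lim_{\tau\to\infty}\tau\operatorname{Re}(1-a(\tau))=\mathcal A.\tag{7}$$
The upper bound is (6). For the lower bound, give $D$ the graph norm and take $\eta\in C_c^1((0,1);D)$. By (5) and $K\ge0$,
$$\tau Q(1)\ge\int\langle\tau w,K\tau w\rangle\ge2\operatorname{Re}\int\langle\eta,\tau Kw\rangle-\int\langle\eta,K\eta\rangle .$$
Integration by parts gives $\int\langle\eta,\tau Kw\rangle=\int\langle\eta,\dot\phi\rangle+\int\langle\dot\eta,w\rangle$. The last term tends to zero, so
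$$\liminf_{\tau\to\infty}\tau Q(1)\ge2\operatorname{Re}\int\langle\eta,\dot\phi\rangle-\int\langle\eta,K\eta\rangle .$$

By (A1) and uniform boundedness, $K(s)$ is piecewise norm continuous as a map from $D$ to the Hilbert space. The inequality therefore extends by density to all $\eta\in L^2((0,1);D)$, and this space contains $\eta=(K+\varepsilon)^{-1}\dot\phi$. For this choice, the right side is at least $\int\langle\dot\phi,(K+\varepsilon)^{-1}\dot\phi\rangle$. That quantity increases to $\mathcal A$ as $\varepsilon\downarrow0$, proving (7).

**Step 4: return to real time.** Poisson's formula for the bounded harmonic function $\operatorname{Re}(1-a)$ reads
$$\tau\operatorname{Re}(1-a(\tau))=\frac1{2\pi}\int_{\mathbb R}\frac{\tau^2}{\tau^2+T^2}\,\|\psi_T(1)-\phi(1)\|^2\,dT .$$
Letting $\tau\to\infty$ proves (a), by (7) and monotone convergence. Taking $\tau=R$ and using $Q(1)\le3\mathcal B(R)$ proves (c).

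Put $\ell=-\log|a|\ge0$. The Poisson–Jensen inequality for bounded holomorphic functions gives
$$\frac1{2\pi}\int_{\mathbb R}\frac{\tau}{\tau^2+T^2}\log\frac1{p(T)}\,dT\le\ell(\tau).\tag{8}$$
If $\mathcal A<\infty$, then (6) and (7) give $\tau\ell(\tau)\to\mathcal A$. Multiplying (8) by $\tau$ and letting $\tau\to\infty$ proves the inequality in (b).

If $\int\|\dot\phi\|<1$, then (4) bounds $a$ away from zero on the whole half-plane. So $\ell$ is bounded and harmonic, and (8) is an equality. ∎

*A check.* For the Landau–Zener model $sZ+gX$, $s\in\mathbb R$, one has $p(T)=1-e^{-\pi g^2|T|}$ and $\mathcal A=1/(6g^2)$. Both sides of (b) equal $\pi/(3g^2)$.

## 4. Two transfer lemmas

From (8),
$$\mathcal L(R)\le8\pi\,\ell(\tau)\qquad\text{for every }\tau\in[R,2R].\tag{9}$$
It is therefore enough to bound one imaginary-time amplitude from below. Estimate (6) does this only when $\tau>\mathcal A$, and $\mathcal A$ grows with the volume. Analyticity removes that restriction.

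**Lemma 5.** *For every $R>0$ there is $\tau\in[R,2R]$ with $\ell(\tau)\le3\mathcal A/R$.*

*Proof.* Assume $\mathcal A<\infty$. The canonical factorization of bounded holomorphic functions (Garnett, *Bounded Analytic Functions*, Ch. II) gives, for $\tau>0$,
$$\ell(\tau)=c\tau+\int_{\mathbb R}\frac{\tau\,d\omega(t)}{\tau^2+t^2}+\sum_j\log\left|\frac{\tau+\bar\tau_j}{\tau-\tau_j}\right| .$$
Here $c\ge0$, $\omega$ is a positive measure, and the $\tau_j$ are the zeros of $a$, with $x_j=\operatorname{Re}\tau_j>0$. All terms are nonnegative. Since $\tau\ell(\tau)\to\mathcal A$, Fatou's lemma gives
$$c=0,\qquad \omega(\mathbb R)+2\sum_jx_j\le\mathcal A.$$

The $j$th summand is at most $f(\tau/x_j)$, where $f(t)=\log\frac{t+1}{|t-1|}$. We have $\int_y^{2y}f\le5$ for all $y>0$. Indeed, for $y\le2$ use $\int_0^4f=5\log5-3\log3$, and for $y\ge2$ use $f(t)\le2/(t-1)$. Hence
$$\int_R^{2R}\ell(\tau)\,d\tau\le\omega(\mathbb R)\log2+5\sum_jx_j\le3\mathcal A .\qquad∎$$

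The next lemma lets us change the path near a critical point. Write $a_G$ and $\ell_G$ for the quantities belonging to a path $G$. Their definitions also make sense when $G$ has jumps.

**Lemma 6.** *Let $H(s)$ and $G(s)$ be piecewise continuous paths with the same endpoints. Suppose both equal one fixed stoquastic matrix $H_0$ plus real diagonal terms. Then for $\tau>0$,*
$$\ell_H(\tau)\le2\ell_G(\tau)+\tau\Delta,\qquad \Delta=\int\big[2E(G)-E(H)-E(2G-H)\big]\,ds,$$
*where $E(\cdot)$ denotes the lowest eigenvalue.*

*Proof.* For a path $P$ of this form, let $\mathcal Z[P]$ be the matrix element of the propagator of $\dot u=-\tau Pu$ between the two nonnegative endpoint ground states.

The matrices $e^{-\varepsilon H_0}$ have nonnegative entries. Each Trotter approximant of $\mathcal Z[P]$ is thus a nonnegative combination of exponentials of linear functionals of the diagonal term. Cauchy–Schwarz gives
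$$\mathcal Z[G]^2\le\mathcal Z[H]\,\mathcal Z[2G-H].$$
The operator norm bound gives $\mathcal Z[2G-H]\le e^{-\tau\int E(2G-H)}$. Substitute $a_P=e^{\tau\int E(P)}\mathcal Z[P]$ for $P=G,H$. ∎

## 5. Proof of Theorem 2

Put $b=\alpha+2\zeta\in(1,2)$ and fix $r>1/(2-b)$. A ramp $\mu(s)$ has action $\int\dot\mu^2\gamma(\mu)\,ds$.

**(a)** The action is at most $2C_0Nr^2\int_0^1s^{r(2-b)-2}\,ds\le CN$. Apply Theorem 1(b).

**(b)** For $0<\delta\le1$, let $G(s)=H(\mu(s))$, where
$$\mu(s)=\begin{cases}s,&|s|\ge\delta,\\ \delta\operatorname{sgn}(s)|s/\delta|^r,&|s|<\delta.\end{cases}$$
By (2),
$$\mathcal A_G\le2C_0N\Big(\int_\delta^1s^{-b}\,ds+r^2\delta^{1-b}\int_0^1x^{r(2-b)-2}\,dx\Big)\le CN\delta^{1-b}.$$

The integrand of $\Delta$ vanishes for $|s|\ge\delta$. For $|s|<\delta$, the points $s$, $\mu$ and $2\mu-s$ lie in $[-\delta,\delta]$, so
$$2E(\mu)-E(s)-E(2\mu-s)\le\delta\int_{-\delta}^\delta|E''|\le CN\delta^{2-\alpha}.$$
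Thus $\Delta\le CN\delta^{3-\alpha}$.

Choose $\tau$ by applying Lemma 5 to $G$. Lemma 6 and (9) give
$$\mathcal L(R)\le CN\big(R^{-1}\delta^{1-\alpha-2\zeta}+R\,\delta^{3-\alpha}\big).$$
For $\delta=R^{-1/(1+\zeta)}$, both terms equal $R^{-\kappa}$. This $\delta$ is the "freeze-out" scale of the Kibble–Zurek heuristic.

**Optimality.** With this $\delta$ and $N\ge R^\kappa$, take $n=\lfloor NR^{-\kappa}\rfloor$ independent spins, each with Hamiltonian $-\delta^\zeta(X+\lambda Z/\delta)$. Since $0<\zeta<1$,
$$g\ge2|\lambda|^\zeta,\qquad |E''|\le N\delta^{-\alpha}(1+\lambda^2/\delta^2)^{-3/2}\le N|\lambda|^{-\alpha}.$$
So (2) holds with $C_0=1$.

For $T=tR$, the substitution $x=s/\delta$ turns each spin's equation into $i\psi'=-t(X+xZ)\psi$ on $|x|\le1/\delta$. By the Landau–Zener formula, its success probability tends to $1-e^{-\pi t}$ as $R\to\infty$. Fatou's lemma gives $\mathcal L(R)\ge cn\ge c'NR^{-\kappa}$ for large $R$. ∎

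## 6. Proof of Theorem 3

The Trotter formula represents (3) as a limit of finite classical Ising ferromagnets. For those we use four classical facts.

* **Lee–Yang.** The partition function is nonzero when all fields have positive real part.
* **Griffiths.** With nonnegative fields, magnetizations are nonnegative and increase with the fields and couplings.
* **Griffiths–Hurst–Sherman.** The magnetization is concave in a uniform field $h\ge0$.
* **Fortuin–Kasteleyn–Ginibre.** With nonnegative fields, the random-cluster measure with a ghost vertex is positively associated, and $\langle\sigma_x\rangle=\mathbb P(x\leftrightarrow\text{ghost})$.

In particular, $m=m_\Lambda$ is increasing and concave on $[0,\infty)$, with $m(0)=0$.

The following lemma uses the subharmonicity method of Penrose–Lebowitz (1974). I do not claim it as new.

**Lemma 7.** *For real $h$, the gap of $H(h)$ is at least $2|h|$.*

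*Proof.* For $\operatorname{Re}h\ge0$, order the eigenvalues $e_0,e_1,\dots$ by increasing real part. The function $g=\operatorname{Re}(e_1-e_0)$ is continuous and nonnegative.

By Lee–Yang and Hurwitz's theorem, $\operatorname{tr}e^{-nH(h)}\ne0$ for $\operatorname{Re}h>0$. Consider its holomorphic $n$th root that is positive for real $h$. These roots are locally bounded, and they converge on the positive axis. By Vitali and Hurwitz, they converge to a holomorphic function without zeros.

For any matrix $A$, the spectral radius equals $\limsup_n|\operatorname{tr}A^n|^{1/n}$. So the limit function has modulus $e^{-\operatorname{Re}e_0}$, and $\operatorname{Re}e_0$ is harmonic.

The logarithm of the spectral radius of a holomorphic matrix family is subharmonic (Vesentini's theorem). Applied to the exterior square of $e^{-H(h)}$, this shows that $-\operatorname{Re}(e_0+e_1)$ is subharmonic. Hence $2\operatorname{Re}h-g$ is subharmonic.

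The normal matrix $-hM$ has the simple eigenvalue $-hN$. All its other eigenvalues have real part larger by at least $2\operatorname{Re}h$. Perturbing by $H(0)$ gives $g\ge2\operatorname{Re}h-2\|H(0)\|$.

Thus $2\operatorname{Re}h-g$ is bounded above, and it is nonpositive on the imaginary axis. By Phragmén–Lindelöf it is nonpositive throughout the half-plane. Negative $h$ follows by symmetry. ∎

Fix $\delta=R^{-1/2}$. We compare the sweep with
$$G(s)=H\big(\operatorname{sgn}(s)\max(|s|,\delta)\big),$$
which jumps over the critical window. In this section $K(h)$ and $\phi(h)$ are indexed by the field, and $\langle\cdot\rangle_v$ denotes the normalized expectation in a vector $v$.

**Step 1: approaching the window.** Concavity gives $m'(h)\le m(\delta)/\delta$ for $h\ge\delta$. By (1) and Lemma 7, the unit-speed path from $h=1$ to $h=\delta$ has action at most
$$\int_\delta^1\frac{Nm'(h)}{8h^2}\,dh\le\frac{Nm(\delta)}{8\delta^2}.$$
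By Lemma 5 there is $\tau\in[R,2R]$ for which imaginary-time evolution along this path takes $\phi(1)$ to a vector $v_0$ with
$$\|v_0\|\le1,\qquad\langle\phi(\delta),v_0\rangle\ge e^{-Nm(\delta)}.$$

Put $v=e^{-\tau\delta K(\delta)}v_0$. Its overlap with $\phi(\delta)$ is unchanged, so $\|v\|\ge e^{-Nm(\delta)}$. The global spin flip $\Theta=\prod_xX_x$ conjugates $H(h)$ to $H(-h)$. Splitting the path $G$ at $s=0$ therefore gives
$$a_G(\tau)=\langle v,\Theta v\rangle .$$

**Step 2: the magnetization of $v$.** The function $t\mapsto\log\|e^{-tK(\delta)}v_0\|$ is convex. It is nonpositive at $0$ and at least $-Nm(\delta)$ at $\tau\delta$. Its derivative at $\tau\delta$ is $-\langle K(\delta)\rangle_v$. Hence
$$\langle K(\delta)\rangle_v\le\frac{Nm(\delta)}{\tau\delta}\le\delta Nm(\delta).$$
The variational principle gives $E(2\delta)\le E(\delta)+\langle K(\delta)\rangle_v-\delta\langle M\rangle_v$. Consequently
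$$\langle M\rangle_v\le Nm(2\delta)+Nm(\delta)\le3Nm(\delta).\tag{10}$$

**Step 3: crossing the window.** We claim that
$$\frac{\langle v,\Theta v\rangle}{\|v\|^2}\ge\prod_x\big(1-\langle Z_x\rangle_v\big).\tag{11}$$

The vector $\phi(1)$ is the limit, as $\beta\to\infty$, of the normalized vectors $e^{-\beta H(1)}\mathbf 1$, where $\mathbf 1$ is the constant vector. So it suffices to prove (11) when $v$ is a finite Trotter product applied to $\mathbf 1$, with all fields in $[0,1]$. We may take the last factor to be $e^{\varepsilon\sum X_x}$.

Then $\|v\|^2$ is proportional to the partition function of a classical ferromagnet made of two halves joined along a middle copy of $\Lambda$. The numerator $\langle v,\Theta v\rangle$ is the same expression with the fields reversed in one half.

Expand both in random clusters. The configuration weights agree, except that a configuration gets weight zero in the numerator if some cluster has open ghost edges in both halves. Such a cluster must meet the middle layer. The ratio is therefore at least the probability that no middle-layer site is connected to the ghost. Positive association gives (11).

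Next raise all fields to $1$ and freeze all spins at sites other than $x$ to $+1$. Griffiths' inequality gives, in the limit,
$$0\le\langle Z_x\rangle_v\le\frac{1+J}{\sqrt{1+(1+J)^2}}<1,$$
the upper bound being the ground-state magnetization of $-X-(1+J)Z$. So the product in (11) is at least $e^{-C(J)\langle M\rangle_v}$. With Step 1 and (10), this yields
$$\ell_G(\tau)\le C(J)Nm(\delta).$$

**Step 4: comparison.** The energy $E$ is even and decreasing on $[0,\infty)$. For $|s|<\delta$, the integrand of $\Delta$ is thus at most $E(\delta)-E(2\delta)\le2\delta Nm(\delta)$. Hence $\tau\Delta\le8Nm(\delta)$. Lemma 6 and (9) prove the first assertion.

On $\mathbb Z^d$, Griffiths' inequality bounds $m_\Lambda(h)$ by the infinite-volume magnetization $m_\infty(h)$. The spontaneous magnetization $m_\infty(0+)$ vanishes up to and including the critical coupling. For $d=1$ this is due to Pfeuty (Ann. Phys. 57, 1970). For $d\ge2$ it is due to Björnberg (*Vanishing critical magnetization in the quantum Ising model*, Commun. Math. Phys. 337, 2015). The second assertion follows. ∎

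## 7. Proof of Theorem 4

We bound $\ell(\tau)$ by the entropy production of a classical Markov chain. The argument uses ideas of Jarzynski (1997) and Holley (1971). Constants depend only on $d,r_0,B$.

**Step 1: reduction to entropy production.** Let $\phi_s=\sqrt{\pi_s}$, also viewed as a multiplication operator. Then $L_s=-\phi_s^{-1}K(s)\phi_s$ is a Markov generator, reversible for $\pi_s$. Its single-flip rates are at least $\phi_s(\sigma^x)/\phi_s(\sigma)\ge c$.

Let $\xi_s$ be the chain with generator $\tau L_s$ and initial law $\pi_0$, and let $\rho_s$ be its law at time $s$. If $u=U_\tau(s,0)\phi_0$, the pointwise product $y=\phi_su$ solves
$$\dot y=\tau L_s^*y+\tfrac12(\partial_s\log\pi_s)\,y,\qquad y(0)=\pi_0 .$$
The Feynman–Kac formula gives
$$a(\tau)=\mathbb E\exp\Big(\tfrac12\int_0^1(\partial_s\log\pi_s)(\xi_s)\,ds\Big).$$

Put $F(s)=\log\sum_\sigma e^{-W_s(\sigma)}$, so that $|F'|\le BN$. Jensen's inequality gives
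$$2\ell(\tau)\le\Sigma:=\int_0^1\rho_s(\dot W_s)\,ds+F(1)-F(0)\le2BN.\tag{12}$$

Let $f_s=\rho_s/\pi_s$, let $S(s)=\rho_s(\log f_s)$ be the relative entropy, and let $\mathcal E_s$ be the Dirichlet form of $L_s$. Then
$$\dot S=-\tau\mathcal E_s(f_s,\log f_s)+\rho_s(\dot W_s)+F'(s).$$
We have $S(0)=0\le S(1)$ and $\mathcal E(f,\log f)\ge4\mathcal E(\sqrt f,\sqrt f)$. Therefore
$$\int_0^1\mathcal E_s(\sqrt{f_s},\sqrt{f_s})\,ds\le\frac{BN}{2\tau}.\tag{13}$$

**Step 2: the relative entropy is small.** We claim that for every integer $k\ge4r_0$,
$$S(s)\le\frac{CN}{k}+e^{Ck^d}\mathcal E_s(\sqrt{f_s},\sqrt{f_s}).\tag{14}$$

We may assume $r_0$ is a positive integer. Take a grid of coordinate slabs of width $2r_0$ and period $k$. By averaging over translations, we can place it so that its intersection $\Gamma$ with $\Lambda$ has at most $CN/k$ sites. The chain rule splits $S$ into the relative entropy of the $\Gamma$-marginals and the mean conditional relative entropy.

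Single-site conditional probabilities of $\pi_s$ are bounded below. So every configuration on $\Gamma$ has probability at least $e^{-C|\Gamma|}$, and the first part is at most $C|\Gamma|$.

Given the spins on $\Gamma$, the measure $\pi_s$ is a product over boxes of at most $k^d$ sites. Each factor has density between $e^{-Ck^d}$ and $e^{Ck^d}$ relative to uniform measure. The logarithmic Sobolev inequality on the hypercube, the Holley–Stroock bounded perturbation lemma and tensorization give this product a logarithmic Sobolev constant at most $e^{Ck^d}$. Averaging over the spins on $\Gamma$ proves (14).

For large $\tau$, take $k=\lfloor c_1(\log\tau)^{1/d}\rfloor$, with $c_1$ so small that $e^{Ck^d}\le\sqrt\tau$. Then (13) and (14) give
$$\int_0^1S(s)\,ds\le CN/k.$$

**Step 3: the entropy production is small.** For $0<\eta\le s\le1$, the entropy inequality and Taylor's formula give
$$\eta\,\rho_s(\dot W_s)\le S(s)+\log\pi_s(e^{\eta\dot W_s})\le S(s)+F(s-\eta)-F(s)+BN\eta^2 .$$
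The free-energy terms telescope, which is why phase transitions cause no difficulty:
$$\frac1\eta\int_\eta^1[F(s-\eta)-F(s)]\,ds=\frac1\eta\int_0^\eta F-\frac1\eta\int_{1-\eta}^1F\le F(0)-F(1)+BN\eta .$$
The interval $[0,\eta]$ contributes at most $BN\eta$ to the integral in (12). Hence
$$\Sigma\le\frac{CN}{k\eta}+3BN\eta .$$

Choose $\eta=k^{-1/2}$ and $\tau=R$. Then (9) and (12) give
$$\mathcal L(R)\le CN(\log R)^{-1/(2d)}$$
for large $R$. For $R$ in a bounded range, the bound $\Sigma\le2BN$ gives the same conclusion after enlarging $C$. ∎
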